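\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bit}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Value}{\textsc{Value}}
\newcommand{\Test}{\textsc{Test}}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\feed}{feed}

\title{Improved Space Bounds for Evaluating Dense and Planar Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shalunov (CCC 2026), sharpening a consequence of Williams' (STOC 2025) simulation of time in square-root space, showed that fan-in-two circuits of size $s$ can be evaluated in space $O(\sqrt{s\log s})$.

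We strengthen this theorem by allowing AND, OR and parity gates of unbounded fan-in while counting only gates. Such a circuit may have $\Theta(s^2)$ wires, and then the earlier theorem does no better than storing every gate. For planar circuits we lower the exponent, obtaining space $O(s^{2/5}\log s)$. We also show that any $s$ logspace-computable gates, of any fan-in, can be evaluated in space $O(s^{2/3}\log s)$. The last two results build on OpenAI's recent simulation of one-tape machines.

We do not lower the worst-case bound for unrestricted fan-in-two circuits.
\end{abstract}

\section{Introduction}

Williams~\cite{wil25} simulated time-$t$ multitape Turing machines in space $O(\sqrt{t\log t})$, using the tree evaluation algorithm of Cook and Mertz~\cite{cm24}. Shalunov then proved the corresponding statement for circuits:

\begin{theorem}[Shalunov~\cite{sha26}]\label{thm:shalunov}
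A fan-in-two circuit with $s$ gates and at most $s$ inputs can be evaluated in space $O(\sqrt{s\log s})$.
\end{theorem}

As far as we know, this is still the best bound. Henzinger, Pyne and Ragavan~\cite{hpr26} reach $O(\sqrt s)$ free space, but they also use $2^{O(s^\varepsilon)}$ bits of catalytic space. An OpenAI preprint~\cite{ope26} reaches space $t^{2/5}\polylog t$ for machines with one writable tape, a different model.

Theorem~\ref{thm:shalunov} gains little on very dense or very sparse circuits. A circuit with $s$ gates of unbounded fan-in can have $\Theta(s^2)$ wires. After it is rewritten with fan-in two, the bound exceeds the $O(s)$ bits needed to store all the gates. For planar circuits, whose evaluation is $\mathsf P$-complete~\cite{gol77}, separators already gave $O(\sqrt s\log s)$~\cite{gj16}, so only the logarithm improves. We obtain polynomial savings in both cases.

\begin{theorem}[Main theorem]\label{thm:main}
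Let $C$ be a circuit with $s$ gates, at most $s$ inputs, and a description of length $s^{O(1)}$. Given $C$ and an input $x$, the value $C(x)$ can be computed in space
\begin{enumerate}[(a)]
\item $O(\sqrt{s\log s})$, if every gate either has fan-in at most two or is an AND, OR, parity or $\mathrm{MOD}_m$ gate of unbounded fan-in, where $m$ is fixed;
\item $O(s^{2/5}\log s)$, if $C$ is planar and has fan-in two;
\item $O(s^{2/3}\log s)$, if the gates have unbounded fan-in and some fixed logspace algorithm computes the output of a gate from its label and its input bits.
\end{enumerate}
\end{theorem}

Part (a) contains Theorem~\ref{thm:shalunov}, and improves it quadratically on dense circuits. Part (b) is, to our knowledge, the first bound for planar circuits with exponent below $1/2$. Part (c) covers multiplexers and threshold gates with exponentially large weights, for which we know of no earlier bound $s^{1-\Omega(1)}$.

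One natural goal is not reached. For a fan-in-two circuit about which nothing more is assumed, our bound is still $O(\sqrt{s\log s})$, and whether $o(\sqrt{s\log s})$ is possible remains open.

The theorem behind part (a) also handles counting gates, and it lets us ignore parity gates in a fan-in-two circuit:

\begin{cor}\label{cor:more}
Under the size assumptions of Theorem~\ref{thm:main}:
\begin{enumerate}[(i)]
\item circuits of symmetric gates, and of threshold gates with integer weights of magnitude $s^{O(1)}$, can be evaluated in space $O(\sqrt s\log s)$;
\item fan-in-two circuits in which at most $\mu\ge2$ gates are not affine over $\F_2$ can be evaluated in space $O(\sqrt{\mu\log\mu}+\log^2 s)$.
\end{enumerate}
\end{cor}

Fixing the circuit and passing to the configuration graph gives nonuniform versions:

\begin{cor}\label{cor:bp}
The functions computed by the circuits in parts (a), (b) and (c) of Theorem~\ref{thm:main} have branching programs of size $2^{O(\sqrt{s\log s})}$, $2^{O(s^{2/5}\log s)}$ and $2^{O(s^{2/3}\log s)}$, respectively.
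\end{cor}

The gates in part (c) are strong enough to perform memory lookups. It follows that time-$t$ word RAMs can be simulated in space $t^{2/3}\polylog t$ (Corollary~\ref{cor:ram}). The classical simulation of random access machines saves a logarithmic factor~\cite{pr81}. Williams~\cite{wil26} has announced joint work with Sibgatullin on models beyond multitape machines. We have not seen that work, and it may overlap with parts (a) and (c) and with this consequence.

\subsection{Technique outline}

The Cook--Mertz algorithm evaluates a binary tree of height $h$ with $b$-bit values in space $O(b+h\log b)$. Shalunov cuts the circuit into blocks of about $b$ consecutive gates. He gives each block a ``cable,'' which runs past the earlier blocks and collects the wires that the block needs. The cable holds $O(b)$ bits because the fan-in is two. Our first observation is that a cable can compute as it goes.

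\begin{prop}
Circuits of $s$ NOR gates of unbounded fan-in can be evaluated in space $O(\sqrt{s\log s})$.
\end{prop}
\begin{proof}[Proof sketch.]
A block may now have $bs$ incoming wires. Let its cable carry one bit for each gate of the block, namely the OR of those inputs of the gate that the cable has passed so far. When the cable arrives, these $b$ bits determine the block. One step of a cable depends on its previous contents and on the final contents of one other cable. This gives a binary tree of height about $s/b$, and we take $b=\sqrt{s\log s}$.
\end{proof}

The same argument applies to any gate that can read the earlier gates once, in order, with a small memory. It fails for a multiplexer, whose address may arrive after the data. It also fails for the large gates obtained by contracting pieces of a planar circuit. For these we prove the following.\footnote{The full statement, Theorem~\ref{thm:query}, also allows a gate to apply a test to many earlier bits at once. The planar case needs this.}

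\begin{lemma}[Querying gates (simplified)]
Suppose each of the bits $v_1,\dots,v_s$ can be computed in space $O(\log s)$ given query access to the earlier ones. Then $v_s$ can be computed in space $O(s^{2/3}\log s)$.
\end{lemma}

Group the bits into rounds of $k=s^{1/3}$ bits, and the rounds into epochs of $k$ rounds. To compute a round, we try all $2^k$ values for it and keep the self-consistent one. Holding a guess at every level of the recursion would cost $s$ bits. However, the outcome of the whole search is a low-degree polynomial in the earlier bits of the same epoch. Those bits can therefore be added to a shared register before the search begins, as in the Cook--Mertz algorithm. A guess is then held only during calls into earlier epochs, which happens fewer than $k$ times along any chain of calls.

This schedule of rounds and epochs is due to~\cite{ope26}. There it is applied to the crossing history of one tape, with a consistency check that factors over blocks of the tape. We show that it works when each bit is computed by an arbitrary small branching program over the entire past. Since our recursive calls return single bits, the evaluator is short, and we prove it in full.

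For a planar circuit, we remove $O(s^{3/5})$ gates so that each remaining piece has $O(s^{4/5})$ gates and $O(s^{2/5})$ neighbors. The removed gates form a sequence of querying gates, and $(s^{3/5})^{2/3}=s^{2/5}$. Thus part (b) is a circuit counterpart of the one-tape theorem, as Theorem~\ref{thm:shalunov} is of Williams' theorem.

\subsubsection*{Outline}
Section~\ref{sec:prelims} defines the two kinds of gates and states the tools we use. Sections~\ref{sec:stream} and~\ref{sec:query} give an evaluator for each kind. Section~\ref{sec:reductions} derives the results above from these evaluators.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Space} The input is read-only, and logarithms are in base two. We use the usual composition of space-bounded algorithms, in which bits of an intermediate string are recomputed on demand. The total space is then the sum of the spaces of the algorithms and the logarithms of the intermediate lengths, up to a constant factor.

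\paragraph{Circuits} A circuit is a list of gates, each with a label and a list of incoming wires. We call it \emph{planar} if the undirected graph of gates and gate-to-gate wires is planar. Input variables may be used any number of times. A circuit of description length $N$ can be sorted topologically in space $O(\log^2N)$~\cite{coo85}. This is within all of our bounds for circuits, so we assume that the gates are sorted and that the output gate is last.

More generally, let an input string $I$ of length $N$ define bits $v_1,\dots,v_s$, each in terms of the earlier ones. We call this a \emph{gate sequence}. Evaluating it means computing $v_s$. For a circuit we have $I=(C,x)$, and we treat wires from input variables as constants.

\begin{define}[Streaming gates]
Gate $g$ is a \emph{streaming gate of width} $\beta_g\ge1$ if it comes with an initial state $q_{g,0}\in\bit^{\beta_g}$, maps $\delta_{g,u}:\bit^{\beta_g}\times\bit\to\bit^{\beta_g}$ for $u<g$, and a predicate $\varphi_g$, such that
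\[
 q_{g,u}=\delta_{g,u}(q_{g,u-1},v_u)\quad(1\le u<g),
 \qquad v_g=\varphi_g(q_{g,g-1}).
\]
A sequence of such gates has \emph{overhead} $\sigma$ if $\sigma\ge\log(N+s)$, every $\beta_g$ is at most $\sigma$, and $s,\beta_g,q_{g,0},\delta_{g,u},\varphi_g$ can be computed from $I$ and their arguments in space $O(\sigma)$.
\end{define}

\begin{define}[Querying gates]
Let $a,\sigma,\tau$ be integers with $1\le a\le2^\sigma$ and $\log(N+s)\le\sigma\le\tau$. A \emph{querying gate} $j$ is given by a program with node set $\bit^\sigma$, a start node and an accepting node. Each node $\nu$ has two successors $\nu^0,\nu^1$ and a \emph{test}, which is a Boolean function of at most $a$ gates preceding $j$. A step from $\nu$ goes to $\nu^c$, where $c$ is the result of the test. We have $v_j=1$ exactly when the walk from the start node is at the accepting node after $2^\sigma$ steps.

A sequence of such gates has \emph{parameters} $(a,\sigma,\tau)$ if the following can be computed from $I$ in space $O(\tau)$: the numbers $s,a,\sigma$; the start, accepting and successor nodes; the indices of the arguments of each test; and the result of a test on explicitly given arguments.
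\end{define}

A halting node is one that is its own successor on both results. Note that a program has a well-defined output even if it is given false values for the earlier gates.

\paragraph{Graphs} We need Frederickson's division of a planar graph~\cite{fre87}, computed in small space. Appendix~\ref{app:division} derives this form from known parallel separator algorithms.

\begin{lemma}[Planar division]\label{lem:division}
There are a constant $c_0$ and a $\polylog n$-space algorithm which, given an $n$-vertex planar graph $G$ and an integer $1\le r\le n$, outputs a set $X$ of at most $c_0n/\sqrt r$ vertices such that every component of $G-X$ has at most $r$ vertices and at most $c_0\sqrt r$ neighbors in $X$.
\end{lemma}

\paragraph{Tree evaluation} An instance is a complete binary tree of height $h$. Each leaf holds a $b$-bit string, and each internal node holds the table of a function $\bit^b\times\bit^b\to\bit^b$. The value of an internal node is its function applied to the values of its children. The task is to find the value of the root.

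\begin{theorem}[Cook--Mertz~\cite{cm24}; see also~\cite{gol24}]\label{thm:cm}
For $b\ge2$, tree evaluation can be solved in space $O(b+h\log b)$.
\end{theorem}

We will also use the identity behind that algorithm directly.

\begin{lemma}[\cite{cm24}]\label{lem:mask}
Let $p$ be prime, and let $Q$ be a polynomial in $m$ variables over $\F_p$ of total degree at most $p-2$. For all $c,v\in\F_p^m$,
\[
 Q(v)=-\sum_{\omega\in\F_p^*}Q(\omega c+v).
\]
\end{lemma}
\begin{proof}
As a polynomial in $\omega$, $Q(\omega c+v)$ has degree at most $p-2$ and constant term $Q(v)$. The sum of $\omega^d$ over $\F_p^*$ is $-1$ for $d=0$ and is $0$ for $1\le d\le p-2$.
\end{proof}

\section{Streaming gates}\label{sec:stream}

\begin{theorem}\label{thm:stream}
A sequence of streaming gates with overhead $\sigma$ and total width $\Lambda=\sum_g\beta_g\ge2$ can be evaluated in space $O(\sqrt{\Lambda\log\Lambda}+\sigma)$.
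\end{theorem}

\paragraph{Symbols and indices} Let $b$ be the larger of $\max_g\beta_g$ and $\lceil\sqrt{\Lambda\lceil\log\Lambda\rceil}\,\rceil$, and let $t=\lceil\Lambda/b\rceil$. The letters $g,u$ index gates, and $i,j$ index blocks.

\subsection{Construction}

\paragraph{Blocks} Place gate $g$ in block $B_j$, where $j=\lceil(\beta_1+\dots+\beta_g)/b\rceil$. The blocks $B_1,\dots,B_t$ are consecutive intervals of gates, and gate $s$ lies in $B_t$. No width exceeds $b$, so the widths in one block sum to less than $2b$. Let $e_i=|B_1|+\dots+|B_i|$, with $e_0=0$.

\paragraph{Cables} For $0\le i<j\le t$, let $A_{j,i}$ be the concatenation of the states $q_{g,e_i}$ over $g\in B_j$, padded with zeros to $2b$ bits. It records what the gates of block $j$ remember after reading the first $i$ blocks. We define two maps, each of which reads an arbitrary $2b$-bit string as a list of states and ignores the padding.
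\begin{itemize}
\item $\eval_j(A)$ produces one bit for each gate of $B_j$, in order. For gate $g$, it starts from the state of $g$ in $A$. It applies $\delta_{g,u}$ for each $u\in B_j$ with $u<g$ in turn, using the bit already produced for $u$. It then applies $\varphi_g$.
\item $\feed_{j,i}(A,V)$, for $i<j$ and $V\in\bit^{B_i}$, advances the state of every $g\in B_j$ by applying $\delta_{g,u}(\cdot,V_u)$ for each $u\in B_i$ in turn. It pads the result with zeros.
\end{itemize}

\paragraph{The tree} Label the root $(t,t-1)$. A node labeled $(j,0)$ is a leaf holding $A_{j,0}$. A node labeled $(j,i)$ with $i\ge1$ has left child $(j,i-1)$, right child $(i,i-1)$, and function
\[
 (A,A')\longmapsto\feed_{j,i}\bigl(A,\eval_i(A')\bigr).
\]

\subsection{Analysis}

\begin{description}
\item[Shape] Both children lower the second coordinate of the label by one. Hence the tree is a complete binary tree of height $t-1$.

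\item[Correctness] Induction over the gates of $B_i$ shows that $\eval_i(A_{i,i-1})$ lists their true values. Therefore $\feed_{j,i}(A_{j,i-1},\eval_i(A_{i,i-1}))=A_{j,i}$. By induction on $i$, every node labeled $(j,i)$ has value $A_{j,i}$. The root has value $A_{t,t-1}$, and $v_s$ is the last bit of $\eval_t(A_{t,t-1})$.

\item[Complexity] Block boundaries and the offsets of states are computed from prefix sums of the widths, in space $O(\sigma)$. The label of a node is found by following its address from the root while storing one pair $(j,i)$. Leaf values, $\eval$ and $\feed$ take space $O(b+\sigma)$. The instance has length $2^{O(t+b)}$, so any bit of it can be produced in space $O(t+b+\sigma)$. Composing with Theorem~\ref{thm:cm} gives space $O(b+t\log b+\sigma)$. Finally, $b=O(\sqrt{\Lambda\log\Lambda}+\sigma)$, $\log b=O(\log\Lambda)$, and $t=O(\sqrt{\Lambda/\log\Lambda})$. This proves Theorem~\ref{thm:stream}.\qed
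\end{description}

\section{Querying gates}\label{sec:query}

\begin{theorem}\label{thm:query}
A sequence of $s$ querying gates with parameters $(a,\sigma,\tau)$ can be evaluated in space
\[
 O\bigl((s^{2/3}+a)\,\sigma+s^{1/3}\sigma^2+\tau\bigr).
\]
\end{theorem}

\paragraph{Symbols and indices} Let $k=\lceil s^{1/3}\rceil$. Cut the gates into \emph{rounds} of $k$ consecutive gates, and the rounds into \emph{epochs} of $k$ consecutive rounds. The last round and the last epoch may be short. There are at most $k^2$ rounds and at most $k$ epochs. For a gate $i$, write
\begin{itemize}
\item $R$ for its round;
\item $H$, the \emph{history}, for the gates of its epoch that precede $R$;
\item $P$, the \emph{past}, for the gates of all earlier epochs.
\end{itemize}
Thus $|R|\le k$ and $|H|<k^2$. Let $p$ be the least prime greater than $ka2^\sigma+1$. It has $O(\sigma)$ bits by Bertrand's postulate, and trial division finds it in space $O(\sigma)$. All arithmetic below is in $\F_p$.

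\subsection{Construction}

\paragraph{A polynomial for each gate} Fix a gate $i$. We define a polynomial $Q_i$ in variables $z=(z_u)_{u\in H}$. Its coefficients depend on the true values of the past.

Let $Y\in\bit^R$ and $j\in R$, and let $\nu$ be a node of the program of $j$. Suppose its test $T$ reads gates $u_1,\dots,u_m$, where $m\le a$. These gates all lie in $P\cup H\cup R$. The multilinear extension of $T$ is
\begin{equation}\label{eq:mle}
 \widehat T(\xi_1,\dots,\xi_m)=\sum_{\alpha\in\bit^m}T(\alpha)
 \prod_{\ell=1}^m\bigl(\alpha_\ell\xi_\ell+(1-\alpha_\ell)(1-\xi_\ell)\bigr).
\end{equation}
Define $T_{j,\nu,Y}(z)$ by substituting in~\eqref{eq:mle}
\[
 \xi_\ell=\begin{cases}
 v_{u_\ell}&\text{if }u_\ell\in P,\\
 z_{u_\ell}&\text{if }u_\ell\in H,\\
 Y_{u_\ell}&\text{if }u_\ell\in R.
 \end{cases}
\]
Form the matrix, indexed by the nodes of the program,
\begin{equation}\label{eq:matrix}
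 M_{j,Y}(z)[\nu,\nu']=T_{j,\nu,Y}(z)\,[\nu'=\nu^1]
 +\bigl(1-T_{j,\nu,Y}(z)\bigr)\,[\nu'=\nu^0].
\end{equation}
Let $\Gamma_{j,Y}(z)$ be the entry of $M_{j,Y}(z)^{2^\sigma}$ in the row of the start node and the column of the accepting node. Finally, put
\begin{equation}\label{eq:round}
 Q_i(z)=\sum_{\substack{Y\in\bit^R\\ Y_i=1}}\ \prod_{j\in R}
 \Bigl(Y_j\,\Gamma_{j,Y}(z)+(1-Y_j)\bigl(1-\Gamma_{j,Y}(z)\bigr)\Bigr).
\end{equation}

\begin{lemma}\label{lem:poly}
$Q_i$ has total degree at most $p-2$, and $Q_i\bigl((v_u)_{u\in H}\bigr)=v_i$.
\end{lemma}
\begin{proof}
Entries of $M_{j,Y}$ have degree at most $a$. So $\Gamma_{j,Y}$ has degree at most $a2^\sigma$, and $Q_i$ has degree at most $ka2^\sigma\le p-2$.

Now set $z_u=v_u$ for $u\in H$. Every test is evaluated at a Boolean point, so row $\nu$ of $M_{j,Y}$ is the indicator vector of the successor that is taken. Hence $\Gamma_{j,Y}$ is the output of the program of $j$ when the gates of $R$ are answered from $Y$ and all other gates are answered truthfully. The factor for $j$ in~\eqref{eq:round} is $1$ if this output equals $Y_j$, and is $0$ otherwise.

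If $Y=(v_j)_{j\in R}$, every factor is $1$. Otherwise, take the first $j\in R$ with $Y_j\ne v_j$. Its program sees only true values and outputs $v_j$, so its factor is $0$. The true assignment is thus the only one that can contribute, and it appears in the sum exactly when $v_i=1$.
\end{proof}

\paragraph{Registers} The algorithm has two global registers, $Z\in\F_p^{k^2}$ and $F\in\F_p^a$, which all recursive calls share. For a gate $u$, we write $Z_u$ for the cell indexed by the position of $u$ within its epoch. An instruction such as ``add $\Value(u)$ to $Z_u$'' first completes the call and then changes the cell.

\paragraph{The procedure $\Value(i)$} Set a local variable $\mathit{sum}$ to $0$. For each $\omega\in\F_p^*$, do the following.
\begin{enumerate}[V1.]
\item Multiply $Z$ by $\omega$. For each $u\in H$, add $\Value(u)$ to $Z_u$.
\item Compute $Q_i\bigl((Z_u)_{u\in H}\bigr)$ and subtract it from $\mathit{sum}$. To do so, loop over $Y$ and $j$ in~\eqref{eq:round}. Obtain $\Gamma_{j,Y}$ by recursive squaring,
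\[
 M^{2^h}[\nu,\nu']=\sum_{\nu''}M^{2^{h-1}}[\nu,\nu'']\,M^{2^{h-1}}[\nu'',\nu'].
\]
Obtain each entry~\eqref{eq:matrix}, whenever it is needed, by calling $\Test(j,\nu,Y)$.
\item For each $u\in H$, subtract $\Value(u)$ from $Z_u$. Multiply $Z$ by $\omega^{-1}$.
\end{enumerate}
Return $\mathit{sum}$.

\paragraph{The procedure $\Test(j,\nu,Y)$} Let $T$ and $u_1,\dots,u_m$ be the test at $\nu$ and its arguments. Set a local variable $\mathit{acc}$ to $0$. For each $\omega'\in\F_p^*$, do the following.
\begin{enumerate}[T1.]
\item Multiply $F$ by $\omega'$. For each $\ell$ with $u_\ell\in P$, add $\Value(u_\ell)$ to $F_\ell$.
\item Evaluate~\eqref{eq:mle} by enumerating $\alpha$. Take $\xi_\ell$ to be $F_\ell$, $Z_{u_\ell}$ or $Y_{u_\ell}$, according as $u_\ell$ lies in $P$, $H$ or $R$. Subtract the result from $\mathit{acc}$.
\item For each $\ell$ with $u_\ell\in P$, subtract $\Value(u_\ell)$ from $F_\ell$. Multiply $F$ by $(\omega')^{-1}$.
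\end{enumerate}
Return $\mathit{acc}$.

The algorithm sets both registers to zero and outputs $\Value(s)$.

\subsection{Analysis}

\begin{description}
\item[Correctness] We prove by induction on $i$ that, \emph{whatever the registers contain}, $\Value(i)$ returns $v_i$ and leaves both registers as it found them. All calls to $\Value$ made during $\Value(i)$ are on gates in $H\cup P$, so the hypothesis applies to them. If $i$ is in the first round, there are no such calls.

Consider a call to $\Test$ that begins with $F=c$. After T1, we have $F_\ell=\omega'c_\ell+v_{u_\ell}$ for each past argument, and $Z$ is unchanged. Step T3 returns $F$ to $c$. With the other arguments fixed, $\widehat T$ has degree at most $a\le p-2$ in the past arguments. By Lemma~\ref{lem:mask}, the call returns $T_{j,\nu,Y}\bigl((Z_u)_{u\in H}\bigr)$. It restores both registers.

It follows that V2 computes the stated value of $Q_i$ and preserves the registers. Suppose $\Value(i)$ begins with $Z=c$. After V1, we have $Z_u=\omega c_u+v_u$ for $u\in H$, and V3 returns $Z$ to $c$. By Lemmas~\ref{lem:mask} and~\ref{lem:poly}, the result is $Q_i\bigl((v_u)_{u\in H}\bigr)=v_i$.

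\item[Shared space] The registers take $O((k^2+a)\sigma)$ bits. Step T2 takes $O(a+\tau)$ bits of scratch space, and finding a successor node or an argument index takes $O(\tau)$. None of these operations calls $\Value$, and each returns only $O(\sigma)$ bits. One scratch area therefore serves all levels of the recursion.

\item[Calls into the history] When $\Value(i)$ makes a call in V1 or V3, it must remember $i$, $\omega$, $u$, $\mathit{sum}$ and its place in the code. This is $O(\sigma)$ bits. The variables of V2, including $Y$, are not live at this point. They are pushed on the stack when V2 starts and popped when it ends.

\item[Calls into the past] When the call comes from T1 or T3, the variables of V2 and of $\Test$ must be kept as well. The guess $Y$ takes at most $k$ bits. The squaring recursion has $\sigma$ levels, each holding a constant number of nodes and field elements. Everything else takes $O(\sigma)$ bits. The total is $O(k+\sigma^2)$, and this also bounds the frame of the call that is currently running.

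\item[The stack] Every call goes to a strictly earlier round, so a chain of calls has at most $k^2$ frames. No call goes to a later epoch, and a call into the past goes to a strictly earlier one. So at most $k-1$ frames of a chain are suspended on calls into the past. The stack thus takes $O(k^2\sigma+k(k+\sigma^2))$ bits. Adding the shared space proves Theorem~\ref{thm:query}.\qed
\end{description}

\section{Circuit evaluation reductions}\label{sec:reductions}

It remains to present each class of circuits as a sequence of gates of one of the two kinds.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and Corollary~\ref{cor:more}]
A gate of fan-in two is a streaming gate of width $2$, whose state holds its two input bits. An AND, OR, parity or $\mathrm{MOD}_m$ gate keeps the conjunction, disjunction or modular sum of the inputs read so far, which takes constant width. In each case $q_{g,0}$ accounts for the wires from input variables, and $\delta_{g,u}$ accounts for the wires from gate $u$, if there are any. The overhead is $O(\log s)$ and $\Lambda=O(s)$. Theorem~\ref{thm:stream} gives part (a).

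A symmetric gate keeps a count, and a threshold gate keeps a weighted sum. Both are integers of magnitude $s^{O(1)}$. So $\Lambda=O(s\log s)$, which gives Corollary~\ref{cor:more}(i).

For (ii), keep only the non-affine gates and the output gate. With $x$ fixed, each input of a kept gate is an affine function over $\F_2$ of the earlier kept gates. The coefficient of a kept gate is the parity of the number of paths from it to that input whose intermediate gates are all discarded. Here we omit wires on which an affine gate does not depend. The constant term is a similar sum over paths starting at constants. These parities are sums of entries of powers of a matrix of size $s^{O(1)}$, so recursive squaring computes them in space $O(\log^2s)$. Each kept gate maintains its two affine sums in $2$ bits. We apply Theorem~\ref{thm:stream} with $\Lambda\le2(\mu+1)$ and overhead $O(\log^2s)$.
\end{proof}

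\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Take as the program of gate $j$ the configuration graph of the logspace algorithm run on that gate. We may assume that it has a unique accepting configuration, and we make halting configurations their own successors. A configuration that reads a wire from an earlier gate tests that gate. Every other configuration has a constant test. The parameters are $a=1$ and $\sigma,\tau=O(\log s)$, so Theorem~\ref{thm:query} gives space $O(s^{2/3}\log s)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Apply Lemma~\ref{lem:division} to the graph $G$ of the circuit with $r=\lceil s^{4/5}\rceil$, and add the output gate to $X$. Then $|X|=O(s^{3/5})$. Each component of $G-X$ still has at most $r$ gates and $O(s^{2/5})$ neighbors in $X$.

For $j\in X$, let $K_j$ be the set of gates that have a directed path to $j$ on which $j$ is the only member of $X$. We include $j$ itself. Let $I_j$ be the set of gates in $X$ that have a wire into $K_j$. Every member of $I_j$ has a nontrivial path to $j$, and so precedes $j$.

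Gate $j$ has at most two predecessors. Hence $K_j\setminus\{j\}$ lies in at most two components of $G-X$, and
\[
 |K_j|\le2r+1,\qquad |I_j|=O(s^{2/5}).
\]
Every wire into $K_j$ comes from $K_j$, from $I_j$, or from an input variable. So the subcircuit on $K_j$ computes $v_j$ from $x$ and the values of $I_j$.

View the gates of $X$, in order, as querying gates. The program of $j$ performs a single test, given by this subcircuit, and moves to a halting node. The set $X$, the rank of a gate in $X$, and the sets $K_j$ and $I_j$ are computable in space $\polylog s$, by Lemma~\ref{lem:division} and directed reachability. On explicit arguments, the test is a fan-in-two circuit of size $O(r)$. Theorem~\ref{thm:shalunov} evaluates it in space $O(\sqrt{r\log r})+\polylog s$. We therefore have $O(s^{3/5})$ querying gates with
\[
 a=O(s^{2/5}),\qquad \sigma=O(\log s),\qquad \tau=O(s^{2/5}\sqrt{\log s}).
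\]
Theorem~\ref{thm:query} gives space $O(s^{2/5}\log s)$.
\end{proof}

\begin{remark}
Planarity is used only to obtain $X$. The existence argument in Appendix~\ref{app:division} needs only weighted separators of size $O(\sqrt m)$ in $m$-vertex subgraphs. Graphs that exclude a fixed minor have such separators~\cite{ast90}. Since $X$ can be built into a branching program, the bound $2^{O(s^{2/5}\log s)}$ of Corollary~\ref{cor:bp} holds for fan-in-two circuits excluding any fixed minor.
\end{remark}

\begin{cor}\label{cor:ram}
Fix a word RAM with a constant number of processor registers, words of $O(\log t)$ bits, and instructions computable in space $O(\log t)$. Given an input of length $n$ and a time bound $t\ge n$, its state after $t$ steps can be computed in space $O(t^{2/3}\log^{5/3}t)$.
\end{cor}
\begin{proof}
For each step, record the program counter, the registers, and the address and value written, if any. This is $O(t\log t)$ bits in all. Each bit is computable in space $O(\log t)$ from the input and the earlier records. In particular, to perform a load we scan the records for the last write to that address, and use the initial memory contents if there is none. As in part (c), these bits are querying gates with $a=1$ and $\sigma,\tau=O(\log t)$. Apply Theorem~\ref{thm:query} to each bit of the last record.
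\end{proof}

\appendix

\section{Planar divisions in small space}\label{app:division}

The construction in this appendix is Frederickson's~\cite{fre87}. We repeat it to check the space bound. It starts from the weighted planar separator theorem~\cite{lt79}. Planar embeddings~\cite{rr94} and separators~\cite{mil86,gm87} can be found in uniform $\mathsf{NC}$, and hence in polylogarithmic space~\cite{bor77}. We use these results in the following form.

\begin{theorem}\label{thm:sep}
There are a constant $c\ge1$ and a $\polylog m$-space algorithm which, given an $m$-vertex planar graph and a set $W$ of its vertices, partitions the vertices into $A,S,B$ so that no edge joins $A$ to $B$, $|S|\le c\sqrt m$, and $|A\cap W|,|B\cap W|\le\frac23|W|$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:division}]
If $\sqrt r<28c$, take $X$ to be all the vertices. So assume $\sqrt r\ge28c$.

We maintain $X$, initially empty, and a list of vertex sets called \emph{regions}, initially the single set $V(G)$. The \emph{boundary} of a region $U$ is $U\cap X$. To \emph{split} $U$ with respect to $W\subseteq U$, apply Theorem~\ref{thm:sep} to $G[U]$, add $S$ to $X$, and replace $U$ by $A\cup S$ and $B\cup S$. Splitting preserves the invariant that each vertex outside $X$ lies in exactly one region, and that this region contains all of its neighbors. In particular, splitting one region does not change the boundary of another.

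\emph{First phase.} While a region $U$ has more than $r$ vertices, split it with $W=U$. If $|U|=m>r$, each child has at least $m/3$ and at most $2m/3+c\sqrt m\le3m/4$ vertices. The two children together have at most $m+c\sqrt m$ vertices.

We claim that, for a region of size $m\ge r/3$, the separators used in it and its descendants have total size at most
\[
 28c\,m/\sqrt r-14c\sqrt m .
\]
For $r/3\le m\le r$ no separator is used, and the expression is nonnegative. For $m>r$, induction bounds the total by
\[
 c\sqrt m+\frac{28c\,(m+c\sqrt m)}{\sqrt r}-28c\sqrt{m/3}
 \ \le\ \frac{28c\,m}{\sqrt r}+2c\sqrt m-16c\sqrt m ,
\]
as claimed. So this phase puts at most $28cn/\sqrt r$ vertices in $X$. A split raises the sum of the boundary sizes by at most $2|S|$. That sum is therefore at most $56cn/\sqrt r$ at the end of the phase.

\emph{Second phase.} Put $\rho=c\sqrt r$. While a region has more than $12\rho$ boundary vertices, split it with $W$ equal to its boundary. Regions now have at most $r$ vertices, so $|S|\le\rho$. If the boundary has size $d>12\rho$, each child has a boundary of size at least $d/3$ and at most $2d/3+\rho\le3d/4$. The two boundary sizes sum to at most $d+2\rho$.

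We claim that a region with boundary size $d\ge4\rho$ undergoes at most $d/(2\rho)-2$ splits, counting those of its descendants. This is clear for $d\le12\rho$. For larger $d$, induction gives at most
\[
 1+\frac{d+2\rho}{2\rho}-4=\frac d{2\rho}-2
\]
splits. Such a region thus adds at most $d/2$ vertices to $X$. Summing over the regions left by the first phase, we end with $|X|\le56cn/\sqrt r$.

By the invariant, each component of $G-X$ lies in one final region, and its neighbors lie in the boundary of that region. It therefore has at most $r$ vertices and at most $12c\sqrt r$ neighbors. We may take $c_0=56c$.

For the space bound, split all eligible regions simultaneously. Each phase then has $O(\log n)$ stages, because sizes in the first phase and boundary sizes in the second shrink by a factor of $3/4$. All intermediate lists have polynomial length, and one stage runs in space $\polylog n$. Composing the stages takes space $\polylog n$.
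\end{proof}

\end{document}
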